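# The Jordan rank of the root of a random recursive tree: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coll Josifov, Devroye and Lugosi showed that the Jordan rank $R_n$ of the root of a uniform random recursive tree satisfies $\mathbb P(R_n>x)\le c/x$. We give a self-contained proof of under a page, valid for all $n$ and $x$, with $c=7$. It uses one random permutation and one application of Chebyshev's inequality. The same method gives the sharp asymptotic constant, which is $1$, and the exact mean of $R_n$. We also give a single short proof of the four persistence theorems of these authors.

## 1. Introduction

The uniform random recursive tree $T_n$ has vertices $1,\dots,n$ and root $1$. Each vertex $k\ge2$ chooses its parent independently and uniformly from $\{1,\dots,k-1\}$. Let $s_v$ be the number of descendants of $v$, including $v$ itself.

The *Jordan centrality* $\psi(v)$ is the size of the largest component of $T_n-v$. Smaller values are more central. The *rank of the root* is
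$$R_n=\#\{v:\psi(v)\le\psi(1)\}.$$
Thus ties are broken against the root, as in [3], and upper bounds on $R_n$ hold for every tie-breaking rule.

The main root-finding theorem of [3] (Theorem 9 there) is the following statement, with an unspecified constant in place of $7$.

**Theorem 1.** *For all $n\ge1$ and $x>0$,*
$$\mathbb P(R_n>x)\le \frac7x .$$

### Previous results

Bubeck, Devroye and Lugosi [2] proved a bound of order $(\log x)/x$ in the limit $n\to\infty$.

Coll Josifov, Devroye and Lugosi [3] removed the logarithm and deduced that $\mathbb ER_n=\Theta(\log n)$. Their proof passes to a limit on the Ulam–Harris tree, using a persistence theorem that they prove through Hoppe's urn and a random-walk estimate. It then classifies the root's competitors as leaves, branch points and one-child vertices, and controls the last class with the Dickman–Goncharov distribution. As written, it ends with a bound on $\limsup_n\mathbb P(R_n\ge x)$. It shows that the $66/\varepsilon$ most central vertices contain the root with limiting probability at least $1-\varepsilon$.

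Bäumler, Briend and Jorritsma [1, Theorem 1.5] later showed that the Jordan rank of any vertex $v$ is at least $Sv$ with probability $O(1/S)$, uniformly in $n$, and that this order is sharp. Their upper bound [1, Lemma 3.2] adapts the strategy they develop for an iterated Jordan centrality. The constants are not specified.

### What is new

Our proof of Theorem 1 rests on one observation. If vertices are indexed by their *positions* in the usual permutation code of the tree, rather than by their labels, then the events "this vertex has at least $m$ descendants" have nonpositive correlations. A single deterministic threshold $m$ then suffices. The proof needs no limit object, urn theorem, persistence result or summation over scales.

The permutation code is classical. Representations of this kind were used to count subtrees by Devroye [4] and by Holmgren and Janson [6], and the description by windows used below appears in [5]. We claim no novelty for moment calculations on subtree counts as such. The elementary bounds $\psi(v)\ge n-s_v$ and $\psi(1)\le\max(s_2,n-s_2)$ follow the approach of [2].

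**Section 2 is the entire proof of Theorem 1.** The remaining sections are supplements:

- Section 3 recovers the bound of [1] for every vertex and the betweenness tail bound of [3], with explicit constants. It also determines the exact mean and the sharp tail constant of $R_n$. To our knowledge these last two results are new.
- Section 4 proves the persistence theorems of [3] together.

We do not revisit the separate results of [3] on closeness, on degree, or on the probability that the root is the betweenness center.

## 2. Proof of Theorem 1

**The code.** Start with the word $1$, and insert each new vertex immediately after its parent. At each step all slots are equally likely. So the resulting word $w_1\cdots w_n$ has $w_1=1$, and $w_2\cdots w_n$ is a uniform permutation of $2,\dots,n$.

Define the *block* of $v$ to be $v$ together with the unbroken run of larger entries that follows it. Inserting a new largest entry right after $p$ adds it to exactly those existing blocks that contain $p$. By induction, the block of $v$ is its set of descendants. In particular, the block of $2$ runs to the end of the word, so

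$$s_2\text{ is uniform on }\{1,\dots,n-1\}.\tag{1}$$

**Lemma.** *For an integer $1\le m\le n$, let $N_m=\#\{v:s_v\ge m\}$. Then $\mathbb EN_m=n/m$ and $\operatorname{Var}N_m\le n/m$.*

*Proof.* For $2\le i\le n-m+1$, let $A_i$ be the event that $w_i$ is the smallest entry of the window $w_i,\dots,w_{i+m-1}$. Then $N_m=1+\sum_i\mathbf 1_{A_i}$ and $\mathbb P(A_i)=1/m$, which gives the mean.

Let $i<j$. If the two windows are disjoint, then $A_i$ and $A_j$ are independent. If they overlap, then $A_i\cap A_j$ forces $w_i$ to be the smallest entry of their union. That event has probability less than $1/m$, and conditioning on it leaves the relative order of the other entries of the union uniform. So in both cases $\mathbb P(A_i\cap A_j)\le1/m^2$. All covariances are therefore nonpositive, and $\operatorname{Var}N_m\le\sum_i\mathbb P(A_i)\le n/m$. ∎

**Proof of Theorem 1.** We may assume $7<x<n$, since otherwise the bound is trivial. Put $m=\lceil 2n/x\rceil$. The mean and variance of $N_m$ are at most $x/2$, so Chebyshev's inequality gives
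$$\mathbb P(N_m>x)\le \frac{x/2}{(x/2)^2}=\frac2x.\tag{2}$$

Suppose that $m\le s_2\le n-m$. Every component of $T_n-1$ lies on one side of the edge $\{1,2\}$, so $\psi(1)\le n-m$. A vertex with $s_v<m$ has $\psi(v)\ge n-s_v>n-m$, so it is strictly less central than the root. Hence $R_n\le N_m$.

By (1) and (2),
$$\mathbb P(R_n>x)\le\frac{2(m-1)}{n-1}+\frac2x\le\frac{4n}{(n-1)x}+\frac2x\le\frac7x.\qquad∎$$

## 3. Further consequences of the lemma

Let $B(v)$ be the sum of the squares of the component sizes of $T_n-v$. The number of unordered pairs of other vertices separated by $v$ is $((n-1)^2-B(v))/2$. So the *betweenness rank* of the root is
$$R_n^B=\#\{v:B(v)\le B(1)\}.$$
Write $H_k=1+\frac12+\dots+\frac1k$.

**Theorem 2.** *Let $n\ge2$ and $x>0$.*

*(a) For every vertex $v$, $\ \mathbb P(\#\{u:\psi(u)\le\psi(v)\}>x)\le 7v/x$.*

*(b) $\mathbb ER_n=1+H_{\lfloor n/2\rfloor}$.*

*(c) As $x\to\infty$, uniformly in $n$,*
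$$\frac{1-o(1)}x-\frac1n\le\mathbb P(R_n>x)\le\frac{1+o(1)}x .$$

*(d) $\mathbb P(R_n^B>x)\le11/x$, and $\mathbb ER_n^B=\Theta(\log n)$.*

By (c), the number of most Jordan-central vertices needed to contain the root with limiting probability $1-\varepsilon$ is $(1+o(1))/\varepsilon$ as $\varepsilon\to0$.

**Proof of (a).** By Theorem 1 we may take $v\ge2$. Again assume $7<x<n$ and put $m=\lceil2n/x\rceil$.

Read cyclically, $w$ is a uniform cyclic order. So for $1\le k\le n-1$, the entry $k$ places after $v$ is uniform among the other labels. If $s_v=k$, that entry is smaller than $v$. Hence $\mathbb P(s_v=k)\le(v-1)/(n-1)$.

Now repeat the proof of Theorem 1 with the edge joining $v$ to its parent in place of $\{1,2\}$. If $m\le s_v\le n-m$, then $\psi(v)\le n-m$ and the rank of $v$ is at most $N_m$. The probability in (a) is therefore at most
$$\frac{2(m-1)(v-1)}{n-1}+\frac2x\le\frac{5(v-1)+2}{x}.\qquad∎$$

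**Proof of (b).** Put $M=n-\psi(1)$. For $v\ne1$, the components of $T_n-v$ below $v$ have size less than $s_v\le\psi(1)$, and the remaining component has size $n-s_v$. Hence
$$\psi(v)\le\psi(1)\iff s_v\ge M.\tag{3}$$
In particular, $R_n=1$ if $M>n/2$.

Fix $1\le m\le n/2$ and put $d=n-m$. The event $M=m$ says that $T_n-1$ has a component of size $d$, which is necessarily unique. Prescribe this component up to increasing relabelling. Among the $(n-1)!$ equally likely recursive trees, the number with such a component is
$$\binom{n-1}{d}(m-1)!=\frac{(n-1)!}{d!},$$
since we choose its labels and then a recursive tree on the other $m$ vertices. There are $(d-1)!$ possible prescriptions. So $\mathbb P(M=m)=1/d$, and given $M=m$ the large component is distributed as $T_d$.

Only $m-1$ non-root vertices lie outside this component, so none of them has $s_v\ge m$. By (3), $R_n-1$ is conditionally distributed as the count $N_m$ in $T_d$. The lemma now gives, for $1\le m\le n/2$,
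$$\mathbb P(M=m)=\frac1{n-m},\qquad \mathbb E(R_n\mid M=m)=\frac nm,\qquad \operatorname{Var}(R_n\mid M=m)\le\frac nm.\tag{4}$$
Therefore
$$\mathbb ER_n-1=\sum_{m\le n/2}\frac{n/m-1}{n-m}=H_{\lfloor n/2\rfloor}.\qquad∎$$

**Proof of (c).** We may assume that $x$ is large and $x<n$. Put $\delta=x^{-1/4}$ and use (4).

For the upper bound, the values $m\le n/((1-\delta)x)$ have total probability at most $1/((1-\delta)x-1)=(1+o(1))/x$. For the other $m\le n/2$, the conditional mean of $R_n$ is less than $(1-\delta)x$. By Chebyshev's inequality, their contribution to $\mathbb P(R_n>x)$ is at most
$$\sum_{n/x<m\le n/2}\frac2n\cdot\frac{n/m}{(\delta x)^2}\le\frac{2(1+\log x)}{x^{3/2}}=o(1/x).$$

For the lower bound, let $m\le n/((1+\delta)x)$, so that $\mu=n/m\ge(1+\delta)x$. Then
$$\mathbb P(R_n\le x\mid M=m)\le\frac{\mu}{(\mu-x)^2}\le\frac{1+\delta}{\delta^2x}\le\frac2{\sqrt x}.$$
These values of $m$ have total probability at least $\frac1{(1+\delta)x}-\frac1n$, and the lower bound follows. ∎

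**Proof of (d).** We have $B(v)\ge(n-s_v)^2$ and $B(1)\le n\psi(1)=n(n-M)\le(n-M/2)^2$. Hence
$$B(v)\le B(1)\ \Longrightarrow\ s_v\ge M/2.\tag{5}$$
Assume $11<x<n$ and put $m=\lceil2n/x\rceil$. If $M\ge2m-1$, then (5) gives $R_n^B\le N_m$. Since $M\ge\min(s_2,n-s_2)$, (1) and (2) give
$$\mathbb P(R_n^B>x)\le\frac{4(m-1)}{n-1}+\frac2x\le\frac{11}x.$$
Summing over $x<n$ gives $\mathbb ER_n^B=O(\log n)$.

For the lower bound, condition on $M=m$, where now $m\le n/8$ is arbitrary, and put $d=n-m$. Every $v$ with $2m\le s_v\le n/2$ satisfies
$$B(v)\le s_v^2+(n-s_v)^2=n^2-2s_v(n-s_v)\le n^2-2mn\le d^2\le B(1).$$
By the lemma, the large component contains on average at least $\frac d{2m}-\frac{2d}n\ge\frac d{4m}$ such vertices. Multiplying by $\mathbb P(M=m)=1/d$ and summing gives $\mathbb ER_n^B\ge\frac14H_{\lfloor n/8\rfloor}$. ∎

## 4. Persistence

Now let the tree grow, and write $x_v(n)=s_v/n$ in $T_n$, with $x_v(n)=0$ for $n<v$.

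The *rumor centrality* $\varphi(v)$ is the product of the subtree sizes of all $u\ne v$ when $T_n$ is rooted at $v$. Again smaller values are more central. Moving the root from a parent to its child $u$ changes only one factor, from $s_u$ to $n-s_u$. So, writing $(1,v]$ for the path from $1$ to $v$ without the vertex $1$,
$$\frac{\varphi(1)}{\varphi(v)}=\prod_{u\in(1,v]}\frac{x_u(n)}{1-x_u(n)}.\tag{6}$$

The next theorem collects the persistence theorems of [3, Sections 3.2, 4.3 and 6.1].

**Theorem 3.** *Almost surely, the Jordan, betweenness and rumor ranks of the root are eventually constant, and so is the vertex minimizing $B$.*

As in Jog and Loh [7] and in [3], we show that there are finitely many competitors and that each comparison settles. Here one application of Doob's inequality replaces the separate random-walk estimates.

We use only the classical Pólya urn (see [8]). Fix $k\ge2$ and delete the edges of $T_k$ from $T_n$. This leaves $k$ trees, rooted at $1,\dots,k$. Their sizes form a Pólya urn started with one ball of each of $k$ colours, independently of $T_k$. The proportions are martingales and converge almost surely to a uniform point $(Z_1,\dots,Z_k)$ of the simplex. Given $T_k$ and the sequence of colours drawn, the $k$ trees grow as independent random recursive trees.

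In particular, $x_k(n)\to X_k:=Z_k\in(0,1)$ almost surely, and $\mathbb EX_k^2=2/(k(k+1))$. Set $X_1=1$.

*Proof of Theorem 3.* **Step 1: finitely many competitors.** For $v\ge2$ let $Y_v=\sup_nx_v(n)$. Almost surely $Y_v<1$, since all terms and their limit are less than $1$. Doob's $L^2$ inequality gives $\mathbb EY_v^2\le8/(v(v+1))$, so
$$\sum_vY_v^2<\infty\quad\text{almost surely.}\tag{7}$$
In particular, $Y_v\to0$.

Almost surely $\eta=\inf_{n\ge2}\min(x_2(n),1-x_2(n))$ is positive, and $M\ge\eta n$ for all $n\ge2$. By (3) and (5), a vertex $v\ge2$ that ever ties or beats the root for $\psi$ or $B$ has $Y_v\ge\eta/2$.

For rumor centrality, the ratio (6) is at most $KY_v/(1-Y_v)$ at all times, where
$$K=\prod_{u\ge2}\max\Bigl(1,\frac{Y_u}{1-Y_u}\Bigr).$$
This product is finite because only finitely many factors exceed $1$.

Since $Y_v\to0$, in all three cases only finitely many vertices ever tie or beat the root. Every minimizer of $B$ is the root or one of these vertices.

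**Step 2: Jordan and rumor comparisons settle.** We claim that, given $T_k$ and $X_1,\dots,X_{k-1}$, the law of $X_k$ has no atoms. Let $p$ be the parent of $k$. Each $X_u$ with $u<k$ is a sum of $Z_i$'s containing both or neither of $Z_p$ and $Z_k$. Given $Z_p+Z_k$ and the remaining $Z_i$, the variable $Z_k$ is uniform on $(0,Z_p+Z_k)$. This proves the claim.

It follows that for each $v\ge2$ the limit of (6) is almost surely not $1$. So each rumor comparison with the root settles.

It also follows that almost surely $X_v+X_c\ne1$ for all $v,c\ge2$. By (7), $\psi(1)/n\to\max_cX_c$, where $c$ ranges over the children of the root and the maximum is attained. By (3), $\psi(v)\le\psi(1)$ exactly when $x_v(n)+\psi(1)/n\ge1$. So each Jordan comparison with the root settles.

**Step 3: betweenness comparisons settle.** By (7) and dominated convergence,
$$\frac{B(v)}{n^2}\to b_v:=(1-X_v)^2+\sum_{c\text{ child of }v}X_c^2.$$
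The urn decomposition with $k=2$ gives $b_1=X_2^2+(1-X_2)^2Q$, where $Q\ge0$ is independent of the uniform variable $X_2$. Given $Q$, this is a nonconstant polynomial in $X_2$, so $b_1$ has no atoms.

For $u<v$, use the decomposition with $k=v$. Condition on $T_v$, the colours, and the trees rooted at $1,\dots,v-1$. This fixes $b_u$ and $X_v>0$, while $b_v=(1-X_v)^2+X_v^2Q'$ with $Q'$ an independent copy of $b_1$. Hence $b_u\ne b_v$ almost surely, and every pairwise betweenness comparison settles.

By Step 1 only finitely many comparisons matter, and the theorem follows. ∎

## References

[1] J. Bäumler, S. Briend and J. Jorritsma, *History estimation in random recursive trees: Pointwise approach via iterated Jordan centralities*, arXiv:2606.24465 (2026).

[2] S. Bubeck, L. Devroye and G. Lugosi, *Finding Adam in random growing trees*, Random Structures & Algorithms 50 (2017), 158–172.

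[3] R. Coll Josifov, L. Devroye and G. Lugosi, *A study of centrality measures in random recursive trees*, arXiv:2603.19493 (2026).

[4] L. Devroye, *Limit laws for local counters in random binary search trees*, Random Structures & Algorithms 2 (1991), 303–315.

[5] E. Hiesmayr and Ü. Işlak, *Some remarks on biased recursive trees*, arXiv:1801.04617 (2018).

[6] C. Holmgren and S. Janson, *Limit laws for functions of fringe trees for binary search trees and random recursive trees*, Electronic Journal of Probability 20 (2015), no. 4, 1–51.

[7] V. Jog and P.-L. Loh, *Persistence of centrality in random growing trees*, Random Structures & Algorithms 52 (2018), 136–157.

[8] H. Mahmoud, *Pólya Urn Models*, Chapman & Hall/CRC, 2008.
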